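\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\aH}{\alpha_{\rm HJM}}

\title[Existence and positivity for term structure models]{A Short Proof of Existence and Positivity for Term Structure Models with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filipovi\'c, Tappe and Teichmann solved the Heath--Jarrow--Morton--Musiela equation with Wiener and Poisson noise, and determined the coefficients for which it keeps forward curves nonnegative. We give a short, self-contained proof of their theorem. The main step is to evaluate the coefficients at the minimal norm interpolant of finitely many forward rates with fixed maturity dates. This reduces positivity to It\^o's formula for one real-valued process. The proof needs no support theorem, no smoothness of the volatility, and no approximation of the generator or of the jump measure.
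\end{abstract}

\maketitle

\section{Introduction}

A zero-coupon bond with maturity $T$ pays one unit of currency at the date $T$. Heath, Jarrow and Morton (HJM) \cite{HJM} describe the market of all such bonds through its forward rates. In Musiela's parameterization \cite{Musiela}, the state of the market at time $t$ is a curve $r_t:\R_+\to\R$, and bond prices are
\begin{equation}\label{bonds}
B(t,T)=\exp\bigg(-\int_0^{T-t}r_t(\xi)\,d\xi\bigg).
\end{equation}
Bj\"ork et al.\ \cite{BDKR} allow the forward rates to jump. If the coefficients are functions of the current curve, one obtains the HJMM (Heath--Jarrow--Morton--Musiela) equation
\begin{equation}\label{HJMM}
dr_t=\Big(\frac{d}{d\xi}r_t+\alpha(r_t)\Big)dt+\sum_j\sigma^j(r_t)\,dW^j_t+\int_E\gamma(r_{t-},x)\,\tilde\mu(dt,dx),
\end{equation}
with $r_0=h_0$. Here the $W^j$ are finitely or countably many independent Brownian motions, and $\tilde\mu=\mu-dt\otimes F$ is a compensated Poisson random measure. Under a martingale measure the drift has to be
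\begin{equation}\label{drift}
\aH(h)=\sum_j\sigma^j(h)\Sigma^j(h)-\int_E\gamma(h,x)\big(e^{\Gamma(h,x)}-1\big)F(dx),
\end{equation}
where $\Sigma^j(h)=\int_0^\bullet\sigma^j(h)(u)\,du$ and $\Gamma(h,x)=-\int_0^\bullet\gamma(h,x)(u)\,du$.

Building on \cite{Fil} for Wiener noise and \cite{FT} for L\'evy noise, Filipovi\'c, Tappe and Teichmann \cite[Thm.~4.21]{FTT} proved that this equation has a unique solution and defines an arbitrage free market. They also proved that it preserves the cone $P$ of nonnegative curves exactly when jumps never leave $P$ and both $\sigma(h)$ and $\gamma(h,x)$ vanish at the zeros $\xi>0$ of every $h\in P$. We prove this as Theorem~\ref{thm-main}. Their result for a general drift \cite[Thm.~4.17]{FTT} is our Theorem~\ref{thm-general}.

The hard part is the sufficiency of the conditions. In \cite{FTT} it is derived from Nakayama's viability theorem \cite{Nakayama}, which rests on a support theorem and requires a $C^2$ volatility; the jumps are then added by a further approximation. Tappe \cite{T17} removed the smoothness assumption for cones generated by an unconditional Schauder basis, by smoothing the volatility and again appealing to viability theory. In \cite{T24} he reduces a larger class of cones to this case, by means of Yosida approximations and projections. Milian \cite{Milian}, Marinelli \cite{Marinelli} and Marinelli and Scarpa \cite{MS} treat Wiener noise by working in $L^2$-spaces; see \cite{Barski} for L\'evy noise. Fontana, Platen and Tappe \cite{FPT} obtain existence under weaker hypotheses than \cite{FTT}, and invariance results, for multiple term structures. The recent criteria of Abi Jaber and Tappe \cite{AT} concern diffusions and sets with the Heine--Borel property, which $P$ does not have.

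Our argument is as follows. For a scalar equation one proves positivity by evaluating the coefficients at the positive part of the state. We cannot do this directly, because $h\mapsto h^+$ is not Lipschitz on the space of forward curves. So we fix maturity dates $T_1,\dots,T_n$ and evaluate the coefficients at the minimal norm interpolant of the positive parts of the corresponding $n$ forward rates. This interpolant is a nonnegative curve, and for fixed $n$ it is a Lipschitz function of the state. The scalar argument now shows that the $n$ rates stay nonnegative. Hence taking positive parts has no effect, and what is left of the modification is an orthogonal projection. Projections have norm at most one, so Gronwall's lemma lets us pass to the limit $n\to\infty$.

Several ingredients are borrowed. Composing the coefficients with projections is Milian's idea \cite{Milian}, developed in \cite{T24}, which is the work closest to ours. The passage to fixed maturity dates is the moving frame of \cite{FTT-frame,FTT}. Positivity of minimal norm interpolants is a classical argument from the theory of Dirichlet spaces \cite{BD}. Our proof of necessity is the positive maximum principle, see \cite[Chap.~4]{EK}. For existence we use that the curves form an algebra, as noted in \cite{BK}; the estimate for the Wiener part of the drift goes back to \cite{Fil}. The simplification comes from attaching the interpolation nodes to fixed dates and truncating only at these nodes. No invariance theorem is then needed, in any dimension, and drift, diffusion and jumps are handled together. Our hypotheses are weaker than those of \cite{FTT}, but in view of \cite{T24,FPT} we claim only the proof as new. We do not discuss the Brody--Hughston equation, which is also studied in \cite{FTT}.

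Section~\ref{sec-space} contains two lemmas on forward curves. Existence and absence of arbitrage are proved in Section~\ref{sec-ex}, and positivity is characterized in Section~\ref{sec-pos}. Appendix~\ref{app} states the textbook stochastic calculus that we use.

\section{The Hilbert space of forward curves}\label{sec-space}

Fix $\beta>0$. As in \cite{Fil,FTT}, let $H$ and $\cH$ be the spaces of locally absolutely continuous functions on $\R_+$ and on $\R$, respectively, for which
\[
\|h\|^2:=|h(0)|^2+\int|h'(\xi)|^2e^{\beta|\xi|}\,d\xi<\infty .
\]
The map $h\mapsto(h(0),h')$ identifies each of them with $\R\times L^2(e^{\beta|\xi|}d\xi)$, so both are separable Hilbert spaces. We write $C$ for constants that depend only on $\beta$.

The Cauchy--Schwarz inequality gives $\int|h'|\le C\|h\|$. Hence $\|h\|_\infty\le C\|h\|$, the limit $h(\infty)$ exists, and $H^0:=\{h\in H:h(\infty)=0\}$ is a closed subspace. The evaluations $\delta_\xi h:=h(\xi)$ are bounded functionals with $\|\delta_\xi-\delta_{\xi'}\|\le|\xi-\xi'|^{1/2}$. In particular, the cone
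\[
P:=\{h\in H:h(\xi)\ge0\text{ for all }\xi\in\R_+\}
\]
is closed.

Translation by $t$ has norm at most $e^{\beta|t|/2}$ on $L^2(e^{\beta|\xi|}d\xi)$, and it is strongly continuous in $t$ by density of $C_c$. Therefore the shifts $h\mapsto h(t+\cdot)$ form a $C_0$-group $(U_t)$ on $\cH$ and a $C_0$-semigroup $(S_t)$ on $H$. We denote the generator of the latter by $A$. Let $\pi:\cH\to H$ be the restriction, and let $\ell:H\to\cH$ extend $h$ by the constant $h(0)$. Then
\begin{equation}\label{frame}
\pi U_t=S_t\pi\quad\text{and}\quad\pi U_t\ell=S_t\qquad\text{for }t\ge0.
\end{equation}

The first lemma serves for existence. Put $Jg:=\int_0^\bullet g(u)\,du$.

\begin{lemma}\label{lem-algebra}
The following estimates hold.
\begin{enumerate}
\item $\|gh\|\le C\|g\|\,\|h\|$ for $g,h\in H$.
\item $\|Jg\|\le C\|g\|$ for $g\in H^0$.
\item $\|e^u-e^v\|\le Ce^m(1+\|v\|)\|u-v\|$ for $u,v\in H$ with $u(0)=v(0)=0$ and $|u|,|v|\le m$.
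\end{enumerate}
\end{lemma}

\begin{proof}
The first and third estimates follow from $\|\cdot\|_\infty\le C\|\cdot\|$ and the identities
\[
(gh)'=g'h+gh',\qquad(e^u-e^v)'=e^u(u'-v')+(e^u-e^v)v'.
\]
For $g\in H^0$ we have
\[
e^{\beta\xi/2}|g(\xi)|\le\int_0^\infty e^{-\beta s/2}\,e^{\beta(\xi+s)/2}|g'(\xi+s)|\,ds .
\]
Taking $L^2(d\xi)$-norms, Minkowski's inequality gives $\|Jg\|\le\frac2\beta\|g\|$.
\end{proof}

The second lemma serves for positivity. For a finite set $D\subset\R_+$, let $\Pi_D$ be the orthogonal projection in $H$ whose kernel is $\{h:h|_D=0\}$. Its range is spanned by the vectors representing $\delta_\xi$, $\xi\in D$. Thus $\Pi_Dh$ is the unique curve of least norm that agrees with $h$ on $D$, and it depends only on $h|_D$.

\begin{lemma}\label{lem-interpolation}
Let $h\in H$.
\begin{enumerate}
\item If $h\ge0$ on $D$, then $\Pi_Dh\in P$.
\item If $D_1\subset D_2\subset\cdots$ are finite sets whose union is dense in $\R_+$, then $\Pi_{D_n}h\to h$.
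\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g=\Pi_Dh$. The curve $|g|$ also agrees with $h$ on $D$. It has the same norm as $g$, because $|g|'=\pm g'$ almost everywhere. By uniqueness, $g=|g|$.

(2) The kernels of the $\Pi_{D_n}$ decrease, and their intersection is $\{0\}$ because curves are continuous. So the ranges increase and have dense union.
\end{proof}

\section{Existence of term structure models with jumps}\label{sec-ex}

We work on a filtered probability space with the usual conditions, carrying the Brownian motions $W^j$ and the Poisson random measure $\mu$. Its intensity $F$ is a $\sigma$-finite measure on a Blackwell space $E$. Initial curves $h_0$ are $\mathcal F_0$-measurable with $\E\|h_0\|^2<\infty$, and solutions are adapted and c\`adl\`ag by definition.

It saves space to treat the three coefficients as one. For a separable Hilbert space $G$, let $\T(G)$ be the Hilbert space of triples $\eta=(a,b,c)$, where $a\in G$, $b=(b^j)$ is a sequence in $G$ and $c:E\to G$ is measurable, with
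\[
\|\eta\|^2:=\|a\|^2+\sum_j\|b^j\|^2+\int_E\|c\|^2dF<\infty .
\]
The middle term, written $\|b\|^2$, is the squared Hilbert--Schmidt norm used in \cite{FTT}. Bounded operators on $G$ act on triples componentwise. For a predictable process $\eta$ of triples we abbreviate
\[
\int_0^t\eta_s\,dZ_s:=\int_0^ta_s\,ds+\sum_j\int_0^tb^j_s\,dW^j_s+\int_0^t\!\!\int_Ec_s(x)\,\tilde\mu(ds,dx).
\]
For $G=\R$ and $\phi\in C^2(\R)$, the drift term in It\^o's formula is
\[
\cL\phi(y,\eta):=\phi'(y)a+\tfrac12\phi''(y)\|b\|^2+\int_E\big(\phi(y+c)-\phi(y)-\phi'(y)c\big)\,dF .
\]

We begin with a general drift.

\begin{assumption}\label{ass-general}
The function $\gamma:H\times E\to H$ is measurable, and $\theta:=(\alpha,\sigma,\gamma)$ is a Lipschitz map from $H$ to $\T(H)$.
\end{assumption}

A \emph{mild solution} of \eqref{HJMM} satisfies $r_t=S_th_0+\int_0^tS_{t-s}\theta(r_{s-})\,dZ_s$. A \emph{weak solution} satisfies, for all $\zeta\in\mathcal D(A^*)$,
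\[
\langle\zeta,r_t\rangle=\langle\zeta,h_0\rangle+\int_0^t\langle A^*\zeta,r_s\rangle\,ds+\int_0^t\langle\zeta,\theta(r_{s-})\rangle\,dZ_s .
\]
The \emph{HJM equation} is the following equation in $\cH$:
\begin{equation}\label{HJM}
f_t=\ell h_0+\int_0^tU_{-s}\ell\,\theta(\pi U_sf_{s-})\,dZ_s .
\end{equation}

\begin{proposition}\label{prop-ex}
Under Assumption~\ref{ass-general}, for every $h_0$ equation \eqref{HJM} has a unique solution $f$. The process $r_t:=\pi U_tf_t$ is the unique mild solution of \eqref{HJMM}, and it is a weak solution. Both processes are mean square continuous, and
\[
\E\Big[\sup_{t\le T}\big(\|f_t\|^2+\|r_t\|^2\big)\Big]<\infty\qquad\text{for all }T\in\R_+ .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem-SDE} gives the claims about $f$. The path and moment properties pass to $r$, since $(U_t)$ is strongly continuous and locally bounded. Applying $\pi U_t$ to \eqref{HJM} and using \eqref{frame} shows that $r$ is a mild solution.

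If $\hat r$ is any mild solution, set $\hat f:=\ell h_0+\int_0^\bullet U_{-s}\ell\,\theta(\hat r_{s-})\,dZ_s$. Then $\pi U_t\hat f_t=\hat r_t$, so $\hat f$ solves \eqref{HJM}. Hence $\hat f=f$ and $\hat r=r$.

For $\zeta\in\mathcal D(A^*)$, the functionals $\lambda_t(g):=\langle\zeta,\pi U_tg\rangle=\langle S_t^*\zeta,\pi g\rangle$ are $C^1$ in $t$, with $\dot\lambda_t(g)=\langle A^*\zeta,\pi U_tg\rangle$. The product rule \eqref{product} for $\lambda_t(f_t)$ is the weak formulation.
\end{proof}

We turn to the drift \eqref{drift}, in which $\Sigma^j=J\sigma^j$ and $\Gamma=-J\gamma$.

\begin{assumption}\label{ass-HJM}
The maps $\sigma^j$ and $\gamma$ are measurable and take values in $H^0$. There are a measurable function $\Phi:E\to\R_+$ and constants $L,M$ such that, for all $h,h_1,h_2\in H$ and $x\in E$,
\begin{gather*}
\|\Gamma(h,x)\|_\infty\le\Phi(x),\qquad\|\sigma(h)\|\le M,\qquad\|\sigma(h_1)-\sigma(h_2)\|\le L\|h_1-h_2\|,\\
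\int_Ee^{\Phi(x)}\big(\|\gamma(h,x)\|^2\vee\|\gamma(h,x)\|^4\big)F(dx)\le M,\\
\int_Ee^{\Phi(x)}\|\gamma(h_1,x)-\gamma(h_2,x)\|^2F(dx)\le L^2\|h_1-h_2\|^2 .
\end{gather*}
\end{assumption}

This is implied by \cite[Ass.~3.1]{FTT}, where $\gamma$ is measured in the larger norm belonging to some $\beta'>\beta$, and where a formula for the derivative of the integral in \eqref{drift} is assumed as well.

\begin{proposition}\label{prop-drift}
Under Assumption~\ref{ass-HJM}, the series and the integral in \eqref{drift} converge absolutely in $H^0$, and $\aH$ is Lipschitz. Hence $(\aH,\sigma,\gamma)$ satisfies Assumption~\ref{ass-general}.
\end{proposition}

\begin{proof}
Let $g_1,g_2\in H^0$. By Lemma~\ref{lem-algebra},
\begin{equation}\label{est-1}
\|g_1Jg_1-g_2Jg_2\|\le C(\|g_1\|+\|g_2\|)\,\|g_1-g_2\| .
\end{equation}
Put $\Psi(g):=g(e^{-Jg}-1)$ and write
\[
\Psi(g_1)-\Psi(g_2)=(g_1-g_2)(e^{-Jg_1}-1)+g_2(e^{-Jg_1}-e^{-Jg_2}).
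\]
If $|Jg_1|,|Jg_2|\le m$, the same lemma gives
\begin{equation}\label{est-2}
\|\Psi(g_1)-\Psi(g_2)\|\le Ce^m\big(\|g_1\|+\|g_2\|+\|g_2\|^2\big)\|g_1-g_2\| .
\end{equation}
Taking $g_2=0$ in both estimates proves absolute convergence. Now sum \eqref{est-1} over $j$ with $g_i=\sigma^j(h_i)$, and integrate \eqref{est-2} against $F$ with $g_i=\gamma(h_i,x)$ and $m=\Phi(x)$. The Cauchy--Schwarz inequality yields
\[
\|\aH(h_1)-\aH(h_2)\|\le CL(M+\sqrt M)\,\|h_1-h_2\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-ex}
Let Assumption~\ref{ass-HJM} hold and let $\alpha=\aH$. Then all conclusions of Proposition~\ref{prop-ex} hold. Moreover, for every $T$ the discounted bond price $\exp(-\int_0^tr_s(0)\,ds)B(t,T)$, $t\le T$, is a local martingale. Thus the market \eqref{bonds} is free of arbitrage.
\end{theorem}

\begin{proof}
Only the martingale property remains to be shown. The functionals $\lambda_t(g):=\int_t^Tg(u)\,du$ on $\cH$ are $C^1$ in $t$, with $\dot\lambda_t=-\delta_t$. The discounted price is $e^{-Y_t}$, where $Y_t:=\int_0^tr_s(0)\,ds+\lambda_t(f_t)$. Since $f_s(s)=r_s(0)$, the product rule \eqref{product} gives
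\[
Y_t=Y_0+\int_0^t\eta_s\,dZ_s,\qquad\eta_s:=\delta_{T-s}\,(J\aH,\Sigma,-\Gamma)(r_{s-}).
\]
The operator $J$ is bounded on $H^0$, so we may apply it to \eqref{drift} term by term:
\[
J\aH=\frac12\sum_j(\Sigma^j)^2+\int_E\big(e^\Gamma-1-\Gamma\big)\,dF .
\]
For $\phi(y)=e^{-y}$ this says that $\cL\phi(y,\eta_s)=0$. The last integrand is nonnegative and $J\aH(r_{s-})$ is pathwise bounded on $[0,T]$, so the integrability condition in It\^o's formula (Appendix~\ref{app}) holds. Hence $e^{-Y}$ is a local martingale.
\end{proof}

\section{Positivity preserving term structure models with jumps}\label{sec-pos}

Assumption~\ref{ass-general} is in force, and $f$ and $r$ are the solutions from Proposition~\ref{prop-ex}.

\begin{definition}
Equation \eqref{HJMM} is \emph{positivity preserving} if, whenever $h_0\in P$ almost surely, we have almost surely $r_t\in P$ for all $t\ge0$.
\end{definition}

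For $\xi>0$ let $\partial P_\xi:=\{h\in P:h(\xi)=0\}$. The conditions to be studied are
\begin{align}
&h+\gamma(h,x)\in P&&\text{for all $h\in P$ and $F$-a.e.\ $x$,}\label{c-jump}\\
&\sigma^j(h)(\xi)=0&&\text{for all $\xi>0$, $h\in\partial P_\xi$ and all $j$,}\label{c-vol}\\
&\int_E\gamma(h,x)(\xi)\,F(dx)\le\alpha(h)(\xi)&&\text{for all $\xi>0$ and $h\in\partial P_\xi$.}\label{c-drift}
\end{align}
Under \eqref{c-jump} the integrand in \eqref{c-drift} is nonnegative, so \eqref{c-drift} includes the finiteness of the integral.

These conditions concern one maturity at a time. Call $(a,b,c)\in\T(\R)$ \emph{admissible at} $y\ge0$ if $y+c\ge0$ $F$-almost everywhere and if, in the case $y=0$, also $b=0$ and $\int c\,dF\le a$. Then \eqref{c-jump}--\eqref{c-drift} are equivalent to
\begin{equation}\label{c-all}
\delta_\xi\theta(h)\text{ is admissible at }h(\xi)\qquad\text{for all }h\in P\text{ and }\xi>0.
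\end{equation}
To recover \eqref{c-jump} from \eqref{c-all}, collect the null sets for rational $\xi$ and use the continuity of curves.

The dynamics can also be read one maturity at a time. Evaluating \eqref{HJM} at $T>0$ gives
\begin{equation}\label{scalar}
r_t(T-t)=f_t(T)=h_0(T)+\int_0^t\delta_{T-s}\theta(r_{s-})\,dZ_s,\qquad t\le T.
\end{equation}
Both directions of the characterization will follow from the next lemma.

\begin{lemma}\label{lem-scalar}
Let $X=X_0+\int_0^\bullet\eta_s\,dZ_s$ be a real-valued process on $[0,T]$ with $X_0\ge0$. Suppose that $\|\eta_s\|^2$ is bounded on $[0,T]$ by an integrable random variable.
\begin{enumerate}
\item If $\eta_s$ is admissible at $(X_{s-})^+$ for all $s\in(0,T)$, then $X\ge0$.
\item Suppose that $X\ge0$, that $X_0=y$ is deterministic, and that $\eta_s$ converges almost surely to a deterministic triple $\eta$ as $s\downarrow0$. Then $\eta$ is admissible at $y$.
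\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(z):=e^{1/z}$ for $z<0$ and $\psi(z):=0$ for $z\ge0$. This function is nonincreasing and belongs to $C_b^2(\R)$.

(1) Let $\eta=(a,b,c)$ be admissible at $z^+$. If $z>0$, every term of $\cL\psi(z,\eta)$ vanishes. If $z\le0$, then $b=0$, $c\ge0$ and
\[
\cL\psi(z,\eta)=\psi'(z)\Big(a-\int c\,dF\Big)+\int\big(\psi(z+c)-\psi(z)\big)\,dF\le0 .
\]
By \eqref{Dynkin}, $\E\psi(X_t)\le0$. So $X_t\ge0$ almost surely for each $t$, and by right continuity for all $t$ at once.

(2) Write $\eta=(a,b,c)$. Let $\phi\in C_b^2(\R)$ satisfy $\phi\ge\phi(y)$ on $\R_+$. By \eqref{Dynkin}, Lemma~\ref{lem-L} and dominated convergence,
\[
\cL\phi(y,\eta)=\lim_{t\downarrow0}\frac{\E\phi(X_t)-\phi(y)}{t}\ge0 .
\]
For $\phi=-\psi$ this reads $\int\psi(y+c)\,dF\le0$, so $y+c\ge0$ almost everywhere. If $y=0$, choose $\phi$ with $\phi(z)=(1-e^{-nz})/n$ for $z\ge0$. Since $c\ge0$, we get
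\[
\frac n2\|b\|^2+\int\Big(c-\frac{1-e^{-nc}}{n}\Big)dF\le a .
\]
The integrand is nonnegative and tends to $c$ as $n\to\infty$. Hence $b=0$, and $\int c\,dF\le a$ by Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop-nec}
If \eqref{HJMM} is positivity preserving, then \eqref{c-all} holds.
\end{proposition}

\begin{proof}
Let $h\in P$ and $\xi>0$. Take $h_0=h$ and $T=\xi$ in \eqref{scalar}. This process is nonnegative. Its integrand tends to $\delta_\xi\theta(h)$ as $s\downarrow0$, because $r$ is right continuous and $\theta$ and $u\mapsto\delta_u$ are norm continuous. Apply Lemma~\ref{lem-scalar}(2).
\end{proof}

\begin{proposition}\label{prop-suff}
If \eqref{c-all} holds, then \eqref{HJMM} is positivity preserving.
\end{proposition}

\begin{proof}
Let $h_0\in P$ almost surely, and let $T_1,T_2,\dots$ enumerate the positive rationals. Define
\[
D^n_t:=\{T_i-t:i\le n,\ T_i>t\},\qquad\Pi^n_t:=\Pi_{D^n_t},\qquad R^n_t(h):=\Pi^n_t(h^+).
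\]
By Lemma~\ref{lem-interpolation}(1), $R^n_t(h)$ lies in $P$. It agrees with $h^+$ on $D^n_t$, and it equals $\Pi^n_th$ if $h\ge0$ on $D^n_t$.

\smallskip
\emph{Step 1: The modified equation.} Fix $n$. Choose $e_1,\dots,e_n\in H$ such that $e_i$ equals $1$ at $T_i$ and $0$ at the other points among $T_1,\dots,T_n$. Comparing values on $D^n_t$ gives
\[
R^n_t(h)=\sum_{i\le n,\ T_i>t}h(T_i-t)^+\;\Pi^n_tS_te_i .
\]
So $R^n_t$ is Lipschitz, locally uniformly in $t$, and $R^n_t(0)=0$. It is also jointly measurable in $(t,h)$. Indeed, $\Pi^n_t$ is continuous in $t$ away from $T_1,\dots,T_n$, since it projects onto the span of linearly independent vectors that depend continuously on $t$. By Lemma~\ref{lem-SDE}, the equation
\[
f^n_t=\ell h_0+\int_0^tU_{-s}\ell\,\theta(q^n_s)\,dZ_s,\qquad q^n_s:=R^n_s(\pi U_sf^n_{s-}),
\]
has a solution with $\E\sup_{t\le T}\|f^n_t\|^2<\infty$ for all $T$.

\smallskip
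\emph{Step 2: Positivity at the nodes.} For $i\le n$, the process $X_t:=f^n_t(T_i)$ satisfies
\[
X_t=h_0(T_i)+\int_0^t\delta_{T_i-s}\theta(q^n_s)\,dZ_s,\qquad t\le T_i .
\]
For $0<s<T_i$ we have $q^n_s\in P$ and $q^n_s(T_i-s)=(X_{s-})^+$. By \eqref{c-all}, the integrand is admissible at $(X_{s-})^+$. Lemma~\ref{lem-scalar}(1) shows that, almost surely,
\begin{equation}\label{nodes}
f^n_t(T_i)\ge0\qquad\text{for all }i\le n\text{ and }t\le T_i .
\end{equation}
Thus $\pi U_sf^n_{s-}\ge0$ on $D^n_s$, and therefore $q^n_s=\Pi^n_s\pi U_sf^n_{s-}$.

\smallskip
\emph{Step 3: The limit.} Since $\|\Pi^n_s\|\le1$, Step 2 gives
\[
\|q^n_s-r_{s-}\|\le\|\pi U_s(f^n_{s-}-f_{s-})\|+\|\Pi^n_sr_{s-}-r_{s-}\| .
\]
Fix $T$. By \eqref{Doob} and the Lipschitz property of $\theta$, there is a constant $K$, independent of $n$, such that for $t\le T$
\[
\E\|f^n_t-f_t\|^2\le K\int_0^t\E\|f^n_s-f_s\|^2ds+K\,\E\int_0^T\|\Pi^n_sr_s-r_s\|^2ds .
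\]
The last integrand is at most $\|r_s\|^2$, and it tends to zero by Lemma~\ref{lem-interpolation}(2). Dominated convergence and Gronwall's lemma give $\E\|f^n_t-f_t\|^2\to0$.

By \eqref{nodes}, for each $t$ we have almost surely $r_t(T_i-t)=f_t(T_i)\ge0$ for all $T_i>t$. Since $r_t$ is a continuous curve, $r_t\in P$. As $P$ is closed and $r$ is right continuous, this holds almost surely for all $t$ at once.
\end{proof}

\begin{theorem}\label{thm-general}
Under Assumption~\ref{ass-general}, the conclusions of Proposition~\ref{prop-ex} hold, and \eqref{HJMM} is positivity preserving if and only if \eqref{c-jump}, \eqref{c-vol} and \eqref{c-drift} are satisfied.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-ex}, \ref{prop-nec} and \ref{prop-suff}.
\end{proof}

We arrive at the main theorem. It contains \cite[Thm.~4.21]{FTT}, which assumes in addition that $\sigma$ is $C^2$ with a Lipschitz Stratonovich correction.

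\begin{theorem}\label{thm-main}
Let Assumption~\ref{ass-HJM} hold and let $\alpha=\aH$. Then the conclusions of Theorem~\ref{thm-ex} hold. Moreover, \eqref{HJMM} is positivity preserving if and only if we have \eqref{c-jump}, \eqref{c-vol} and
\begin{equation}\label{c-zero}
\gamma(h,x)(\xi)=0\qquad\text{for all $\xi>0$, $h\in\partial P_\xi$ and $F$-a.e.\ $x$.}
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-drift} and Theorem~\ref{thm-general}, it suffices to show that \eqref{c-drift} and \eqref{c-zero} are equivalent when \eqref{c-jump} and \eqref{c-vol} hold. Let $h\in\partial P_\xi$ and $c(x):=\gamma(h,x)(\xi)$. Then $c\ge0$ almost everywhere, and
\[
\aH(h)(\xi)=\int_Ec(x)\big(1-e^{\Gamma(h,x)(\xi)}\big)F(dx).
\]
If $c=0$ almost everywhere, both sides of \eqref{c-drift} vanish. Conversely, \eqref{c-drift} makes $c$ integrable and gives $\int_Ec(x)e^{\Gamma(h,x)(\xi)}F(dx)\le0$, which forces $c=0$ almost everywhere.
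\end{proof}

\begin{remark}
The proof of sufficiency uses that $h$ and $|h|$ have the same norm. Some property of this kind is needed: contrary to what \cite[Rem.~4.18]{FTT} suggests, Theorem~\ref{thm-general} does not extend to every Hilbert space of continuous functions with a shift group. On the span of $1$, $\cos$ and $\sin$, the coefficients $\alpha=0$, $\gamma=0$ and $\sigma(h)=h'$ satisfy \eqref{c-jump}--\eqref{c-drift}. Yet the solution $r_t(\xi)=1+e^{t/2}\cos(\xi+t+W_t)$ is nonnegative only at $t=0$.
\end{remark}

\appendix

\section{Stochastic differential equations with Wiener and Poisson noise}\label{app}

We use three standard facts; see \cite{JS} for the real-valued and \cite{PZ} for the Hilbert space valued theory. Let $X=X_0+\int_0^\bullet\eta_s\,dZ_s$ take values in $G$, where $\eta$ is predictable and $\int_0^t\|\eta_s\|^2ds<\infty$ almost surely for all $t$. As usual, predictability of the jump component $c$ is meant jointly with the variable $x$. We call a process $N$ a local martingale if $N-N_0$ is one.

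First, It\^o's isometry and Doob's inequality give
\begin{equation}\label{Doob}
\E\sup_{u\le t}\|X_u-X_0\|^2\le3(t+4)\,\E\int_0^t\|\eta_s\|^2ds .
\end{equation}
Second, for deterministic $\lambda\in C^1([0,T];G^*)$, integration by parts gives
\begin{equation}\label{product}
\lambda_t(X_t)=\lambda_0(X_0)+\int_0^t\dot\lambda_s(X_s)\,ds+\int_0^t\lambda_s\eta_s\,dZ_s .
\end{equation}
Third, let $G=\R$ and $\phi\in C^2(\R)$. It\^o's formula states that $\phi(X)-\int_0^\bullet\cL\phi(X_{s-},\eta_s)\,ds$ is a local martingale, provided that the jump term in $\cL\phi$ is almost surely absolutely integrable against $ds\otimes F$ on bounded intervals. Write $C_b^2(\R)$ for the $C^2$ functions that are bounded together with their first two derivatives. If $\phi\in C_b^2(\R)$ and $\E\int_0^t\|\eta_s\|^2ds<\infty$, the local martingale is a martingale up to time $t$, so that
\begin{equation}\label{Dynkin}
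\E\phi(X_t)=\E\phi(X_0)+\E\int_0^t\cL\phi(X_{s-},\eta_s)\,ds .
\end{equation}

\begin{lemma}\label{lem-L}
For $\phi\in C_b^2(\R)$, the function $\cL\phi$ is continuous on $\R\times\T(\R)$ and bounded by a multiple of $1+\|\eta\|^2$.
\end{lemma}

\begin{proof}
Only the jump term needs comment. Its integrand $\rho(y,c)$ satisfies $\rho(y,0)=0$ and
\[
|\rho(y,c_1)-\rho(y,c_2)|\le\|\phi''\|_\infty(|c_1|+|c_2|)\,|c_1-c_2| .
\]
This gives the bound, and continuity in $c\in L^2(F)$ uniformly in $y$. Continuity in $y$ follows by dominated convergence.
\end{proof}

For completeness we include the usual existence proof.

\begin{lemma}\label{lem-SDE}
Let $\vartheta:\R_+\times G\to\T(G)$ have jointly measurable components. Suppose that, on bounded time intervals, $\vartheta(t,0)$ is bounded and $\vartheta(t,\cdot)$ is uniformly Lipschitz. Then, for each square integrable $\mathcal F_0$-measurable $X_0$, the equation
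\[
X_t=X_0+\int_0^t\vartheta(s,X_{s-})\,dZ_s
\]
has a unique solution. It is mean square continuous, and $\E\sup_{t\le T}\|X_t\|^2<\infty$ for all $T$.
\end{lemma}

\begin{proof}
Fix $T$ and write $\Lambda X$ for the right-hand side. By \eqref{Doob}, $\Lambda$ acts on the Banach space of adapted c\`adl\`ag processes with $\E\sup_{t\le T}\|X_t\|^2<\infty$, and for some constant $K$
\[
\E\sup_{u\le t}\|\Lambda X_u-\Lambda Y_u\|^2\le K\int_0^t\E\sup_{u\le s}\|X_u-Y_u\|^2ds,\qquad t\le T.
\]
Hence $\Lambda^m$ has Lipschitz constant at most $((KT)^m/m!)^{1/2}$, and $\Lambda$ has a fixed point. For two arbitrary solutions, stop both when one of their norms exceeds $N$. The integrands are then bounded, and the same estimate with Gronwall's lemma shows that the stopped processes agree. Letting $N\to\infty$ gives uniqueness. Mean square continuity follows from \eqref{Doob}, applied to increments.
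\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} E.~Abi Jaber, S.~Tappe, \emph{Stochastic invariance in infinite dimension beyond Lipschitz coefficients}, arXiv:2602.18902 (2026).

\bibitem{Barski} M.~Barski, \emph{Monotonicity of the collateralized debt obligations term structure model}, arXiv:1512.03173.

\bibitem{BK} F.~E.~Benth, P.~Kr\"uhner, \emph{Representation of infinite-dimensional forward price models in commodity markets}, Commun. Math. Stat. \textbf{2} (2014), 47--106.

\bibitem{BD} A.~Beurling, J.~Deny, \emph{Dirichlet spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 208--215.

\bibitem{BDKR} T.~Bj\"ork, G.~Di Masi, Y.~Kabanov, W.~Runggaldier, \emph{Towards a general theory of bond markets}, Finance Stoch. \textbf{1} (1997), 141--174.

\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fil} D.~Filipovi\'c, \emph{Consistency Problems for Heath--Jarrow--Morton Interest Rate Models}, Lecture Notes in Math. 1760, Springer, 2001.

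\bibitem{FT} D.~Filipovi\'c, S.~Tappe, \emph{Existence of L\'evy term structure models}, Finance Stoch. \textbf{12} (2008), 83--115.

\bibitem{FTT-frame} D.~Filipovi\'c, S.~Tappe, J.~Teichmann, \emph{Jump-diffusions in Hilbert spaces: existence, stability and numerics}, Stochastics \textbf{82} (2010), 475--520.

\bibitem{FTT} D.~Filipovi\'c, S.~Tappe, J.~Teichmann, \emph{Term structure models driven by Wiener process and Poisson measures: existence and positivity}, arXiv:0905.1413 (2009); revised version in SIAM J. Financial Math. \textbf{1} (2010), 523--554. Statement numbers refer to the 2009 version.

\bibitem{FPT} C.~Fontana, E.~Platen, S.~Tappe, \emph{Real-world models for multiple term structures: a unifying HJM semimartingale framework}, arXiv:2411.01983.

\bibitem{HJM} D.~Heath, R.~Jarrow, A.~Morton, \emph{Bond pricing and the term structure of interest rates: a new methodology for contingent claims valuation}, Econometrica \textbf{60} (1992), 77--105.

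\bibitem{JS} J.~Jacod, A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Marinelli} C.~Marinelli, \emph{Positivity of mild solution to stochastic evolution equations with an application to forward rates}, arXiv:1912.12472.

\bibitem{MS} C.~Marinelli, L.~Scarpa, \emph{On the positivity of local mild solutions to stochastic evolution equations}, arXiv:1912.13259.

\bibitem{Milian} A.~Milian, \emph{Comparison theorems for stochastic evolution equations}, Stoch. Stoch. Rep. \textbf{72} (2002), 79--108.

\bibitem{Musiela} M.~Musiela, \emph{Stochastic PDEs and term structure models}, Journ\'ees Internationales de Finance, IGR-AFFI, La Baule, 1993.

\bibitem{Nakayama} T.~Nakayama, \emph{Viability theorem for SPDE's including HJM framework}, J. Math. Sci. Univ. Tokyo \textbf{11} (2004), 313--324.

\bibitem{PZ} S.~Peszat, J.~Zabczyk, \emph{Stochastic Partial Differential Equations with L\'evy Noise}, Cambridge University Press, 2007.

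\bibitem{T17} S.~Tappe, \emph{Invariance of closed convex cones for stochastic partial differential equations}, J. Math. Anal. Appl. \textbf{451} (2017), 1077--1122.

\bibitem{T24} S.~Tappe, \emph{Invariant cones for jump-diffusions in infinite dimensions}, NoDEA Nonlinear Differential Equations Appl. \textbf{31} (2024), Art.~107.

\end{thebibliography}

\end{document}
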